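\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{A B\'{e}zout Theorem for Gr\"{o}bner Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\begin{document}
\maketitle

\begin{abstract}
Consider polynomials of total degree at most $d$ in $n\geq 2$ variables and $m$ parameters. A Gr\"{o}bner cover divides the parameter space into pieces on which the reduced Gr\"{o}bner basis is given by regular functions. We determine, up to a factor independent of $d$, how many irreducible pieces are needed in the worst case. The answer is $d^{m2^n}$, and it is $d^{m(n-r)2^{r+1}}$ if all fibres have dimension at most $r\leq n-2$. In the arithmetic case we show that the unlucky primes of integer polynomials with coefficients bounded by $H$ have product $O(H^D)$, where the best exponent $D$ has order $d^{2^n-1}$. The upper bounds hold for every term order and need no genericity assumption. They come from a small ample line bundle on the Quot scheme.
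\end{abstract}

\section*{Introduction}
Let $k$ be an algebraically closed field, $A=k[u_1,\ldots,u_m]$ and $I$ an ideal of $A[x]=A[x_1,\ldots,x_n]$. Every point $p$ of the parameter space $\Aff^m=\Spec(A)$ gives an ideal $I_p\subset k(p)[x]$ and, once a term order is chosen, a reduced Gr\"{o}bner basis. Weispfenning \cite{weispf} showed that finitely many cases suffice to describe all these bases. Wibmer \cite{wibmer} gave this a geometric form: $\Aff^m$ has a \emph{Gr\"{o}bner cover}, a finite cover by locally closed sets on each of which the leading terms are constant and the coefficients of the basis are regular functions. Case distinctions of this kind are computed by the algorithms of \cite{ksw} and \cite{mw}.

How many cases must there be? Suppose that $I$ is generated in total degree at most $d$. If there are no variables, the only question is whether $p$ is a zero of $I$, and B\'{e}zout's theorem bounds the number of irreducible components of the zero set by $d^m$. The main result of this article is the corresponding statement for $n\geq2$ variables. For fixed $m$ and $n$, a smallest Gr\"{o}bner cover by irreducible sets has in the worst case
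\[\Theta\big(d^{\,m2^n}\big)\]
members. Among the ideals whose fibres have dimension at most $r\leq n-2$, the worst case is
\[\Theta\big(d^{\,m(n-r)2^{r+1}}\big).\]
As in B\'{e}zout's theorem, the upper bound holds even if each member is counted with its degree, and it does not depend on the number of generators. It is valid for all term orders and in all characteristics. The lower bound uses the lexicographic order. The same method determines the optimal order of the exponent in the bound for the unlucky primes of modular Gr\"{o}bner basis computations.

Degree bounds for a single Gr\"{o}bner basis are classical, see Dub\'{e} \cite{dube}, Mayr and Meyer \cite{mm}, and Mayr and Ritscher \cite{mr}. Less is known about families. Dub\'{e}'s bound combined with Gaussian elimination over the parameters leads to $d^{O(mn2^n)}$ cases. For finite fibres Grigoriev and Vorobjov \cite{gv} obtained $d^{O(mn^2)}$ cases; here we get $2(Cnd^{2n})^m$ with an absolute constant $C$. Grigoriev \cite{grig} constructed doubly exponentially many vectors of multiplicities, in a family with exponentially many parameters. For the solution sets alone, as opposed to the ideals, Chistov \cite{chistov} has stratifications which avoid doubly exponential growth. Bounds for unlucky primes are known for triangular sets \cite{ds}, for two variables \cite{ss}, and for the reduction of the underlying varieties \cite{es}.

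The size of the matrices occurring in Gaussian elimination is the wrong measure for our problem. Their minors do vanish at the unlucky points, but some of their factors occur with very high multiplicity. We use a product of minors with positive and negative exponents, in which most of this multiplicity cancels. That the product still vanishes at every unlucky point is a consequence of the ampleness of a certain line bundle.\\

\noindent The article is organized as follows. Section \ref{secquot} \emph{(Cones and Quot schemes)} constructs the line bundle. In section \ref{secdisc} \emph{(Lucky primes and discriminants)} we deduce that on every subvariety of $\Aff^m$ the unlucky points lie on a divisor of small degree. Section \ref{seccovers} \emph{(The size of Gr\"{o}bner covers)} contains the upper and lower bounds, a doubly exponential lower bound valid for every term order, and the arithmetic case.

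\subsection*{Preliminaries and notation}
We use the language of \cite{wibmer}. A \emph{term} is a power product, and a term order $<$ is fixed. Let $B$ be a reduced noetherian ring and $J\subset B[x]$ an ideal. We write $\lt(J)$ for the set of leading terms of $J$. For a term $\tau$, the leading coefficients of the elements of $J$ with leading term $\tau$ form, together with $0$, an ideal $\lc(J,\tau)$ of $B$.
\begin{itemize}
\item A prime of $B$ is \emph{lucky} for $J$ if it contains none of the ideals $\lc(J,\tau)$ with $\tau\in\lt(J)$. It is enough to test the minimal elements of $\lt(J)$ under divisibility.
\item $J$ is \emph{monic} if $\lc(J,\tau)=B$ for all $\tau\in\lt(J)$.
\item A locally closed set $Y\subset\Aff^m$ is \emph{parametric} if there are finitely many sections over $Y$ of the extension of $I$ to $\OO_Y[x]$ which specialize, with constant leading terms, to the reduced Gr\"{o}bner basis of $I_p$ for every $p\in Y$.
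\item A \emph{Gr\"{o}bner cover} is a finite cover of $\Aff^m$ by parametric sets. It is \emph{irreducible} if its members are.
\end{itemize}
Specializing at a lucky prime preserves the set of leading terms. If $Z\subset\Aff^m$ is closed and irreducible with coordinate ring $B$, then the set $Z_{gen}$ of primes which are lucky for $IB[x]$ is a dense open parametric subset of $Z$. Both facts are contained in \cite{wibmer}, theorem 9 and the remarks following it. The degree of an irreducible locally closed set is the degree of its closure in $\PP^m$.

\begin{ex}
Let $f,g\in\mathbb{C}[z]$ be general of degree $d$, and take the lexicographic order with $x_1<x_2$. The fibres of
\[I=\langle f(x_1-ux_2),\ g(x_2)\rangle\subset\mathbb{C}[u][x_1,x_2]\]
consist of the $d^2$ points $(a+ub,b)$ with $f(a)=g(b)=0$. The leading terms change whenever two of these points have the same first coordinate. This happens for $d^2(d-1)^2/2$ nonzero values of $u$, although all fibres are isomorphic. So the exponent $m2^n=4$ is already visible.
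\end{ex}

\section{Cones and Quot schemes}\label{secquot}
In this section $r\geq0$ and $\beta\geq2$ are integers, and \emph{the constants implied by $O$ depend only on $r$}. Put
\[b_l=\beta^{2^{r+1-l}}\qquad(0\leq l\leq r+1).\]
Thus $b_{r+1}=\beta$ and $b_{l-1}=b_l^2$. Since $1+i\leq2^i$ we have
\begin{equation}\label{eqb}
b_j^{\,1+j-l}\leq b_l\qquad(l\leq j).
\end{equation}
Let $S=k[x_0,\ldots,x_n]$ and let $F$ be a graded free $S$-module with a finite basis whose elements have degrees between $0$ and $\beta$. A term of $F$ is a basis element multiplied by a power product. A submodule generated by terms is called monomial.

\begin{defi}
Let $\tau$ be a term of $F$ and $\xi$ a set of variables. The set of all products of $\tau$ with a power product in $\xi$ is called a \emph{cone}. Its \emph{apex} is $\tau$, its \emph{degree} is $\deg\tau$ and its \emph{dimension} is $|\xi|$.
\end{defi}

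For $R\in\QQ[t]$ define numbers $[R]_l$ by
\[R=\sum_{l\geq1}[R]_l\binom{t+l-1}{l-1}.\]
Equivalently, $[R]_l$ is the coefficient of $(1-z)^{-l}$ in the expansion of $\sum_{t\geq 0}R(t)z^t$ at $z=1$. If $X$ is a set of terms whose number of elements of degree $t$ is eventually a polynomial $R$, we put $[X]_l=[R]_l$. A cone $X$ of dimension $j$ and degree $a$ has generating function $z^a(1-z)^{-j}$. Hence $[X]_l=0$ for $l>j$ and
\begin{equation}\label{eqcone}
[X]_l=(-1)^{j-l}\binom{a}{j-l}\qquad(1\leq l\leq j).
\end{equation}

The first two lemmas are a form of Dub\'{e}'s method \cite{dube}.

\begin{lemma}\label{lemdube}
The terms outside a monomial submodule $M\subset F$ can be partitioned into finitely many cones such that every cone of dimension $j$ has degree at most $\beta$ plus the number of cones of dimension at least $j$.
\end{lemma}
\noindent Proof: We treat the basis elements separately. It suffices to partition the terms outside a monomial ideal $\ida$ so that, for each cone of dimension $j$ and degree $a$, every $a'$ with $0\leq a'\leq a$ is the degree of a cone of dimension at least $j$. We use induction on the number of variables and noetherian induction on $\ida$. The zero ideal and the unit ideal are trivial.

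Otherwise choose a largest set $\xi$ of variables such that $\ida$ contains no term in $\xi$, and a variable $y\notin\xi$. Then $\ida:y\supsetneq\ida$, and no cone outside $\ida$ has dimension greater than $|\xi|$. By induction we partition the terms outside $\ida$ which are not divisible by $y$. This partition has a cone of dimension $|\xi|$, hence also one of dimension $|\xi|$ and degree $0$. Adding the cones for $\ida:y$, multiplied by $y$, gives a partition as required. \qed

\vspace{3mm}

We fix such a partition for every $M$ and call its members the \emph{cones of $F/M$}.

\begin{lemma}\label{lemcount}
Let $\kappa\in\{0,1\}$ and $1\leq j\leq r+1+\kappa$. Let $M$ be a monomial submodule such that the Hilbert polynomial $R$ of $F/M$ has degree at most $r+\kappa$ and $[R]_l=O(b_{l-\kappa})$ for $j\leq l\leq r+1+\kappa$. Then $F/M$ has $O(b_{j-\kappa})$ cones of dimension at least $j$, and their degrees are $O(b_{j-\kappa})$.
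\end{lemma}
\noindent Proof: No cone has dimension greater than $r+1+\kappa$. We use descending induction on $j$. By (\ref{eqcone}) and (\ref{eqb}), the number of cones of dimension $j$ differs from $[R]_j$ by
\[\sum_{l>j}O\big(b_{l-\kappa}^{\,1+l-j}\big)=O(b_{j-\kappa}).\]
The bound on the degrees follows from lemma \ref{lemdube}. \qed

\vspace{3mm}

For the rest of the section, $P$ is a polynomial of degree at most $r$ with
\begin{equation}\label{eqP}
|[P]_l|\leq b_l\qquad(1\leq l\leq r+1).
\end{equation}

\begin{lemma}\label{lemmeet}
Let $M$ be a monomial submodule such that $F/M$ has Hilbert polynomial $P$. Let $X$ be a cone of dimension $j$, where $1\leq j\leq r+2$, and of degree $O(b_{j-1})$. If $X$ meets $M$, then
\[[X\cap M]_j=1\quad\text{and}\quad[X\cap M]_l=O(b_l)\ \text{ for }1\leq l<j.\]
\end{lemma}
\noindent Proof: The set $X\smallsetminus M$ is the disjoint union of the sets $X\cap X'$, where $X'$ runs through the cones of $F/M$. A nonempty intersection of two cones is a cone. Its variables are the common variables, and its apex is the least common multiple of the two apexes. Now $X\cap M$ contains a cone of dimension $j$, and any two cones of dimension $j$ inside $X$ meet. So each $X\cap X'$ has dimension less than $j$.

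Let $1\leq i<j$. If $X\cap X'$ has dimension $i$, then $X'$ has dimension at least $i$. By lemma \ref{lemcount} with $\kappa=0$ there are $O(b_i)$ such intersections, each of degree $O(b_{j-1}+b_i)=O(b_i)$. Therefore $[X\cap M]_j=1$, and for $l<j$
\[[X\cap M]_l=O\big(b_{j-1}^{\,j-l}\big)+\sum_{l\leq i<j}O\big(b_i^{\,1+i-l}\big)=O(b_l).\]
\qed

\vspace{3mm}

Let $Q$ be the Quot scheme of quotients with Hilbert polynomial $P$ of the sheaf $\wt F$ on $\PP^n$ (see \cite{hl}, section 2.2). It is projective. For a point $q$ with quotient $\mathcal{F}_q$, let $N_q$ be the graded module formed by the kernels of the maps $F_t\otimes k(q)\rightarrow H^0(\mathcal{F}_q(t))$. There is a $t_0$ such that, for $t\geq t_0$, the spaces $H^0(\mathcal{F}_q(t))$ form a quotient bundle $\mathcal{E}_t$ of $F_t\otimes\OO_Q$ of rank $P(t)$, which embeds $Q$ in a Grassmannian. So $\lambda_t=\det\mathcal{E}_t$ is very ample. We are free to enlarge $t_0$.

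\begin{defi}
For an integer $\gamma\geq r+1$ and a polynomial $R$ of degree at most $r+1$ put
\[\Lambda(R)=\sum_{l=1}^{r+2}\alpha_l[R]_l,\qquad\alpha_l=\gamma^{l-1}b_1\cdots b_{l-1}.\]
Let $a_0,\ldots,a_{r+1}$ be the integers with $\Lambda(R)=\sum_i a_iR(t_0+i)$ for all such $R$, and put
\[L=\bigotimes_{i=0}^{r+1}\lambda_{t_0+i}^{\otimes a_i}.\]
\end{defi}
\noindent The $a_i$ are integers because integrality of $r+2$ consecutive values of $R$ implies integrality of all $[R]_l$. Note that $\alpha_lb_l=\alpha_{l+1}/\gamma$, so that
\begin{equation}\label{eqalpha}
\sum_{l<j}\alpha_lb_l\leq\frac{r+1}{\gamma}\,\alpha_j\qquad(1\leq j\leq r+2).
\end{equation}

The following theorem is the heart of the article. Testing positivity on invariant curves goes back to Hirschowitz \cite{hirsch}. For Hilbert schemes of space curves in Castelnuovo's range, Gotzmann \cite{gotz} determined the whole ample cone by means of invariant curves.

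\begin{theo}\label{theoample}
There is a $\gamma$, depending only on $r$, such that $L$ is ample whenever $t_0$ is sufficiently large.
\end{theo}
\noindent Proof: Let $T$ be the torus which scales the variables and the basis elements of $F$. It acts on $Q$. Different terms have different characters, so the fixed points are given by monomial submodules. They are finite in number, being determined in degree $t_0$.

\emph{Step 1: The degree of an invariant curve.} An irreducible $T$-invariant curve in $Q$ is the closure of the orbit of a closed point $q$. Choose a one-parameter subgroup $\rho$ which moves $q$ and which scales just one variable or just one basis element. As the orbit has dimension one, $T$ is generated by $\rho$ and the stabilizer of $q$. Every term $\tau$ has a weight $w(\tau)$ under $\rho$, with $0\leq w(\tau)\leq\deg\tau+1$.

For a nonzero homogeneous $v\in N_q$, we call the components of largest and smallest weight its \emph{top} and \emph{bottom forms}, and the difference of their weights its \emph{spread}. Let $M^+$ be the span of all top forms, $M^-$ the span of all bottom forms, and $M_i$ the span of the top forms of the elements of spread at most $i$. These are submodules. They are stable under $\rho$ and under the stabilizer of $q$, so they are monomial. We have $M_0\subset M_1\subset\cdots$ and $M_i=M^+$ for large $i$.

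The space $(N_q)_t$ is filtered by largest weight and also by smallest weight. Choose a basis $v_1,\ldots,v_e$ adapted to both filtrations. Its top forms are a basis of $M_t^+$ and its bottom forms are a basis of $M^-_t$. The top forms of its members of spread at most $i$ are a basis of $(M_i)_t$. In particular $F/M^\pm$ has Hilbert polynomial $P$.

For $t\geq t_0$ let $f(t)$ be the degree of the pullback of $\lambda_t$ under the map $\PP^1\rightarrow Q$ extending $z\mapsto\rho(z)q$. Expanding $\rho(z)(v_1\wedge\cdots\wedge v_e)$ in powers of $z$ shows that $f(t)$ is the sum of the spreads of $v_1,\ldots,v_e$. Thus
\begin{equation}\label{eqf}
f(t)=\sum_{\substack{\tau\notin M^-\\ \deg\tau=t}}w(\tau)-\sum_{\substack{\tau\notin M^+\\ \deg\tau=t}}w(\tau)=\sum_{i\geq0}\dim(M^+/M_i)_t.
\end{equation}
The middle expression depends only on $\rho$ and on two fixed points, so only finitely many functions $f$ occur. We enlarge $t_0$ so that each agrees with a polynomial, again denoted by $f$. We will show that $\Lambda(f)>0$.

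\emph{Step 2: A bound for $f$.} On a cone with apex $\tau$, degree $a$ and dimension $j$, the sums of the weights have generating function
\[\frac{w(\tau)z^a}{(1-z)^j}+\frac{\eta z^{a+1}}{(1-z)^{j+1}},\qquad\eta\in\{0,1\}.\]
By lemma \ref{lemcount}, $F/M^\pm$ has $O(b_j)$ cones of dimension $j\geq1$, of degree $O(b_j)$. Each contributes $O(b_j^{\,j+1-l})$ to $[f]_l$ if $l\leq j+1$, and nothing otherwise. Hence $\deg f\leq r+1$, and by (\ref{eqb})
\begin{equation}\label{eqcrude}
[f]_l=O(b_{l-1})\qquad(1\leq l\leq r+2).
\end{equation}

\emph{Step 3: Essential cones.} Let $f_i$ be the Hilbert polynomial of $M^+/M_i$. These polynomials are eventually nonnegative and have sum $f$, so $\deg f_i\leq r+1$. Since $F/M_i$ has Hilbert polynomial $P+f_i$, its cones have dimension at most $r+2$. Call such a cone \emph{essential} if it has positive dimension and meets $M^+$. Cones belonging to different $i$ are counted separately. We have
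\begin{equation}\label{eqess}
[f]_l=\sum_{X\text{ essential}}[X\cap M^+]_l,
\end{equation}
and $[f_i]_l$ is the part of this sum which belongs to $i$. We claim that, for $j=r+2,\ldots,1$, there are $O(b_{j-1})$ essential cones of dimension $j$, each of degree $O(b_{j-1})$, and that $[f_i]_j=O(b_{j-1})$ for every $i$.

Suppose that this holds for all indices greater than $j$. If $j=r+2$, no essential cone has dimension greater than $j$. Otherwise there are $O(b_j)$ of them, and each contributes $O(b_j)$ to $[f]_j$ by lemma \ref{lemmeet}. In both cases the absolute values of these contributions have sum $O(b_{j-1})$. An essential cone of dimension $j$ contributes $1$, whatever its degree. So by (\ref{eqcrude}) there are $O(b_{j-1})$ essential cones of dimension $j$. Restricting the sum to one $i$ gives $[f_i]_j=O(b_{j-1})$. Now lemma \ref{lemcount} with $\kappa=1$ applies to $M_i$ and bounds the degrees. This proves the claim.

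\emph{Step 4: Positivity.} By step 3, lemma \ref{lemmeet} applies to every essential cone $X$. If $X$ has dimension $j$, then (\ref{eqalpha}) gives
\[\sum_l\alpha_l[X\cap M^+]_l\geq\alpha_j-O(1)\sum_{l<j}\alpha_lb_l\geq\alpha_j\big(1-O(1)/\gamma\big).\]
This is positive for a suitable $\gamma$ depending only on $r$. As $\lambda_t$ is ample we have $f\neq0$, so essential cones exist. Hence $\Lambda(f)>0$ by (\ref{eqess}).

Since only finitely many $f$ occur, there is a $\nu\geq 1$ such that $L^{\nu}\otimes\lambda_{t_0}^{-1}$ has nonnegative degree on all invariant curves. An arbitrary curve is numerically equivalent to an effective sum of invariant curves, by Borel's fixed point theorem applied to the closure of its $T$-orbit in the Hilbert scheme of $Q$. So $L^{\nu}\otimes\lambda_{t_0}^{-1}$ is nef. The product of a nef and an ample line bundle on a projective scheme is ample (\cite{laz}, corollary 1.4.10). Therefore $L$ is ample. \qed

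\section{Lucky primes and discriminants}\label{secdisc}
Let $I=\langle f_1,\ldots,f_s\rangle$, where the $f_i$ have degree at most $d\geq2$ in $x$ and at most $\delta\geq1$ in $u$. Let $0\leq r\leq n-1$ and assume:
\begin{center}
$(\star)$\quad $r=n-1$, or $\dim\V(I_p)\leq r$ for all $p\in\Aff^m$.
\end{center}
Every ideal satisfies $(\star)$ with $r=n-1$. With $\gamma=\gamma(r)$ from theorem \ref{theoample} we put
\[c=n-r,\qquad D=D(n,r,d)=4\gamma^{r+1}\,c\,d^{\,c2^{r+1}-1}.\]

Let $Z\subset\Aff^m$ be closed and irreducible, with coordinate ring $B$ and function field $K$. Let $\wt B$ be the normalization of $B$, and $\wt Z$ the normalization of the closure of $Z$ in $\PP^m$. A section of $\OO_{\wt Z}(i)$ is regarded as an element of $\wt B$ by setting the homogenizing coordinate $u_0$ equal to $1$.

\begin{theo}\label{theodisc}
There is a nonzero $\Delta\in H^0(\wt Z,\OO(\delta D))$ such that the extension of $I$ to $\wt B[1/\Delta][x]$ is monic.
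\end{theo}

As in \cite{mr}, we pass to a complete intersection inside $I$. It may behave badly at infinity, so we perturb it, as in Canny's generalized characteristic polynomial \cite{canny}. We will use the following standard fact (see \cite{mats}, corollary to theorem 22.5): if $R$ is noetherian and all fibres of $R[x]/\langle g_1,\ldots,g_c\rangle$ have dimension at most $n-c$, then this algebra is flat over $R$.

\vspace{3mm}

\noindent Proof: We may assume $\dim Z>0$ and $IB[x]\neq0$. By $(\star)$, the zero set of $I$ in $Z\times\Aff^n$ has dimension at most $\dim Z+r$. Hence the same holds for the zero set of $c$ general $k$-linear combinations $g=(g_1,\ldots,g_c)$ of the $f_i$. We homogenize the $f_i$ and $g_i$ to forms of bidegree $(\delta,d)$ in $(u_0,\ldots,u_m)$ and $(x_0,\ldots,x_n)$, keeping their names.

\emph{Step 1: Perturbation.} Choose general forms $h_1,\ldots,h_c$ of bidegree $(\delta,d)$ and put $G=(g_1+\eps h_1,\ldots,g_c+\eps h_c)$. Consider the set
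\[\Sigma=\{(u,\eps,x);\ \eps\neq0,\ G(u,\eps)\text{ is not a regular sequence and vanishes at }x\}\]
in $\wt Z\times\Aff^1\times\PP^n$. We claim
\begin{equation}\label{eqsigma}
\dim\Sigma\leq\dim Z+r.
\end{equation}
The pairs consisting of $c$ forms of degree $d$ and a common zero form an irreducible subvariety of codimension $c$ in $S_d^c\times\PP^n$. Those for which the forms are not a regular sequence therefore have codimension at least $c+1$. For fixed $u$ and $\eps\neq0$, the map $h\mapsto G(u,\eps)$ is affine linear and surjective. So $\Sigma$ has codimension at least $c+1$ for general $h$, which is (\ref{eqsigma}).

Choose a general linear form $v$ in $u_0,\ldots,u_m$. Let $U$ be the open subset of $\wt Z\times(\Aff^1\smallsetminus0)$ where $G$ is a regular sequence and $(u_0,v)\neq(0,0)$. A non-regular sequence has a zero set of dimension at least $r+1$. So by (\ref{eqsigma}) the complement of $U$ in $\wt Z\times(\Aff^1\smallsetminus0)$ has codimension at least two.

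\emph{Step 2: A map to the Quot scheme.} Let $F$ have basis $e_0,\ldots,e_{s+1}$, where $e_0$ and $e_{s+1}$ have degree $0$ and the others have degree $d$. Over $U$, the assignments
\[e_0\mapsto u_0^\delta,\qquad e_i\mapsto f_i\ \ (1\leq i\leq s),\qquad e_{s+1}\mapsto\eps v^\delta\]
define a surjection from $\wt F$ to the structure sheaf of $\V(G)\subset U\times\PP^n$, twisted by $\OO_{\wt Z}(\delta)$. This family is flat. It gives a morphism $\phi:U\rightarrow Q$, where $P$ is the Hilbert polynomial of a complete intersection of $c$ forms of degree $d$.

The $i$-th term of the Koszul resolution is, in degree $t$, a sum of $\binom{c}{i}\dim S_{t-id}$ copies of $\OO_{\wt Z}(-i\delta)$. Taking determinants we find, for large $t$,
\[\phi^*\lambda_t\cong\OO_{\wt Z}\big(\delta P(t)+\delta P_1(t)\big)\big|_U,\]
where $P$ and $P_1$ are the Hilbert polynomials belonging to the series
\[\frac{(1+z+\cdots+z^{d-1})^c}{(1-z)^{r+1}}\quad\text{and}\quad\frac{cz^d(1+z+\cdots+z^{d-1})^{c-1}}{(1-z)^{r+2}}.\]
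Put $\beta=d^c\geq cd$. The first series is a sum of $\beta$ series $z^a(1-z)^{-r-1}$, and the second is a sum of $cd^{c-1}$ series $z^a(1-z)^{-r-2}$, always with $a\leq\beta$. So (\ref{eqP}) holds by (\ref{eqb}) and (\ref{eqcone}), and $L$ is ample. By (\ref{eqb}), (\ref{eqcone}) and (\ref{eqalpha}), a series $z^a(1-z)^{-j}$ with $a\leq\beta$ contributes at most $2\alpha_j$ to $\Lambda$. As $\beta\alpha_{r+1}\leq\alpha_{r+2}=\gamma^{r+1}\beta^{2^{r+1}-1}$, we obtain
\begin{equation}\label{eqdeg}
\phi^*L\cong\OO_{\wt Z}(\delta D')|_U,\qquad D'=\Lambda(P+P_1)\leq2(1+cd^{c-1})\alpha_{r+2}\leq D.
\end{equation}

\emph{Step 3: The limit at $\eps=0$.} The local ring of $\wt Z\times\Aff^1$ at the generic point of $\wt Z\times0$ is the discrete valuation ring $R=K[\eps]_{\langle\eps\rangle}$. So $\phi$ extends to this point, with value $q_0\in Q(K)$. On the chart $x_0=1$, the algebra $R[x]/\langle G\rangle$ is flat over $R$, because both fibres have dimension at most $r$. A flat quotient over $R$ is determined by its generic fibre. Hence on this chart $q_0$ is the quotient
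\begin{equation}\label{eqlimit}
K[x]^{s+2}\rightarrow K[x]/\langle g\rangle,\qquad e_0\mapsto1,\quad e_i\mapsto f_i,\quad e_{s+1}\mapsto0.
\end{equation}

Order the terms of $F$ of a given degree first by position, with $e_0$ largest, and then by applying $<$ after setting $x_0=1$. Let $M$ be the monomial submodule of leading terms of $N_{q_0}$, and let $q_M\in Q$ be the corresponding fixed point. Let $\Omega\subset Q$ be the set of those $q$ for which $N_q$ has the same leading terms as $M$ in degree $t_0$. They then agree in all degrees $t\geq t_0$, since they define the same point of $Q$. The terms of degree $t$ outside $M$ give a Pl\"{u}cker coordinate $\pi_t\in H^0(Q,\lambda_t)$, which has no zero on $\Omega$. As the preimage of a Schubert cell, $\Omega$ is closed in the open set $\{\pi_{t_0}\neq0\}$. A one-parameter subgroup of $T$ whose weights induce our order in degree $t_0$ contracts $\Omega$ to $q_M$.

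\emph{Step 4: The discriminant.} By ampleness there are a very ample power $L^\nu$ and a section $\zeta$ of it which vanishes on $\{\pi_{t_0}=0\}$ but not at $q_M$. Both sets are $T$-stable, so we may take $\zeta$ to be a $T$-eigenvector. Then
\begin{equation}\label{eqomega}
\overline{\Omega}\cap\{\zeta\neq0\}\subset\Omega.
\end{equation}
Put $\pi=\prod_i\pi_{t_0+i}^{a_i}$, a nowhere vanishing section of $L$ on a $T$-stable neighbourhood of $\Omega$. The function $\zeta/\pi^\nu$ is an eigenvector and is nonzero at a fixed point. It is therefore invariant, and hence constant on $\Omega$. We scale $\zeta$ so that this constant is $1$.

By normality and (\ref{eqdeg}), the pullback of any section $\zeta'$ of $L^\nu$ extends from $U$ to $\wt Z\times(\Aff^1\smallsetminus0)$. So it is a Laurent polynomial in $\eps$ with coefficients in $H^0(\wt Z,\OO(\nu\delta D'))$. Let $\Delta$ be the lowest coefficient in the $\eps$-expansion of the rational section $\phi^*\pi$. It is a nonzero rational section of $\OO_{\wt Z}(\delta D')$. Since $\zeta/\pi^\nu$ has value $1$ at $q_0$, the lowest coefficient of $\phi^*\zeta$ is $\Delta^\nu$. As $\wt Z$ is normal, $\Delta$ is a regular section. Multiplying by a power of $u_0$ turns it into a section of $\OO_{\wt Z}(\delta D)$ without changing the ring $B'=\wt B[1/\Delta]$.

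Because $\zeta(q_0)\neq0$, the order in $\eps$ of every $\phi^*\zeta'$ is at least that of $\phi^*\zeta$. After dividing by this power of $\eps$, all these sections are regular on $\wt Z\times\Aff^1$, and the one coming from $\zeta$ has no zero on $\Spec(B')\times0$. Thus $\phi$ extends to an open set $U'$ containing $U$ and $\Spec(B')\times0$. By (\ref{eqomega}) it maps $\Spec(B')\times0$ into $\Omega$.

\emph{Step 5: Flatness.} Every component of $\V(G)\subset\Spec(\wt B)\times\Aff^1\times\Aff^n$ has dimension at least $\dim Z+r+1$. The part of $\V(G)$ which does not lie over $U$ has dimension at most $\dim Z+r$. For $\eps\neq0$ this is (\ref{eqsigma}), and for $\eps=0$ it is the choice of $g$. So the part over $U$ is dense. Over $U'$, therefore, $\V(G)$ lies in the support of the pullback of the universal quotient, and this support has fibres of dimension $r$. Taking $\eps=0$, we see that all fibres of $B'[x]/\langle g\rangle$ have dimension at most $r$. So this algebra is flat over $B'$, and it injects into $K[x]/\langle g\rangle$.

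\emph{Step 6: Monic polynomials.} Let $\tau$ be the leading term of a polynomial $f=\sum p_if_i$ with $p_i\in K[x]$. The element $fe_0-\sum p_ie_i$ lies in the kernel of (\ref{eqlimit}). After homogenizing it and multiplying by a power of $x_0$, we find that a term $x_0^a\tau e_0$ of some degree $t\geq t_0$ lies in $M$.

By step 4, the terms of degree $t$ outside $M$ form a basis of the pullback of $\mathcal{E}_t$ to $\Spec(B')$. So we can subtract from $x_0^a\tau e_0$ a $B'$-linear combination of these terms and obtain an element of $N_{q_0}$. Its leading term lies in $M$, so it is $x_0^a\tau e_0$. Setting $x_0=1$ and applying (\ref{eqlimit}), we get a monic polynomial $f'\in B'[x]$ with leading term $\tau$ and polynomials $p_i'\in B'[x]$ such that $f'+\sum p_i'f_i$ vanishes in $K[x]/\langle g\rangle$. By step 5 it vanishes in $B'[x]/\langle g\rangle$. Hence $f'\in IB'[x]$. \qed

\vspace{3mm}

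To return from $\wt B$ to $B$ we need a consequence of a theorem of Gruson (see \cite{vasc}). We include the short proof.

\begin{lemma}\label{lemgruson}
Let $R\subset R'$ be a finite extension of noetherian rings and $E$ an $R$-module, not necessarily finitely generated. If $E\otimes_RR'=0$, then $E=0$.
\end{lemma}
\noindent Proof: Otherwise choose an ideal $\ida$ which is maximal with $\ida E\neq E$. It is prime, since $\idb E=\idb'E=E$ implies $\idb\idb'E=E$. The finite $R/\ida$-module $R'/\ida R'$ has positive rank, so it surjects onto a nonzero ideal $\idb/\ida$. Hence $E\otimes\idb/\ida=0$, and so $\ida E=\idb E=E$. This is a contradiction. \qed

\begin{theo}\label{theounlucky}
The set $Z\smallsetminus Z_{gen}$ is contained in a union of irreducible closed subsets of codimension one in $Z$ whose degrees have sum at most $\delta D\deg Z$.
\end{theo}
\noindent Proof: The map $\wt Z\rightarrow\overline Z\subset\PP^m$ is finite and birational. So the image of the divisor of $\Delta$ has pure codimension one and degree at most $\delta D\deg Z$. Let $\Spec(B_b)$ be a nonempty principal open subset of $Z$ which avoids this image. Then $I\wt B_b[x]$ is monic by theorem \ref{theodisc}.

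Let $E$ be the quotient of $B_b[x]/IB_b[x]$ by the span of the terms outside $\lt(IK[x])$. Division by monic polynomials shows $E\otimes\wt B_b=0$, so $E=0$ by lemma \ref{lemgruson}. Thus, for $\tau\in\lt(IK[x])$, the ideal $IB_b[x]$ contains $\tau$ minus a combination of terms outside $\lt(IK[x])$. The leading term of this polynomial can only be $\tau$. Hence $\lc(IB[x],\tau)$ contains a power of $b$, and $\Spec(B_b)\subset Z_{gen}$. \qed

\section{The size of Gr\"{o}bner covers}\label{seccovers}
The bound of theorem \ref{theounlucky} is linear in $\deg Z$, so it can be iterated. This gives the first half of the main result.

\begin{theo}\label{main1}
Let $I\subset A[x]$ be generated by polynomials of degree at most $d\geq2$ in $x$ and at most $\delta\geq1$ in $u$, and assume $(\star)$. For every term order there is an irreducible Gr\"{o}bner cover $\mathcal{G}$ such that
\[\sum_{\substack{Y\in\mathcal{G}\\ \operatorname{codim}Y=j}}\deg Y\leq(\delta D)^j\qquad(0\leq j\leq m).\]
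In particular $\mathcal{G}$ has at most $2(\delta D)^m$ members.
\end{theo}
\noindent Proof: Let $\mathcal{Z}_0=\{\Aff^m\}$. Let $\mathcal{Z}_{j+1}$ consist of the subsets which theorem \ref{theounlucky} provides for the members of $\mathcal{Z}_j$. The members of $\mathcal{Z}_j$ have codimension $j$, and their degrees have sum at most $(\delta D)^j$. Given $p\in\Aff^m$, choose $Z\in\mathcal{Z}_j$ containing $p$ with $j$ maximal. Then $p\in Z_{gen}$. So the sets $Z_{gen}$ form the required cover. \qed

\vspace{3mm}

For $\delta=d$ we obtain $O(d^{\,m(n-r)2^{r+1}})$ members. The choice $r=n-1$ gives $O(d^{\,m2^n})$ for arbitrary ideals. From now on the implied constants may depend on $m$ and $n$.

By \cite{wibmer}, theorem 11, there is exactly one irreducible Gr\"{o}bner cover in which the generic point of each member lies in no other member, and no member can be enlarged to a parametric set within its closure. It is called the canonical irreducible Gr\"{o}bner cover.

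\begin{cor}
If $I$ is homogeneous in $x$, the bounds of theorem \ref{main1} hold for the canonical irreducible Gr\"{o}bner cover.
\end{cor}
\noindent Proof: For homogeneous $I$ the level sets of $p\mapsto\lt(I_p)$ are parametric, and so are their irreducible components (\cite{wibmer}, theorems 12 and 3). These components have the two properties above, so they form the canonical cover. Let $Y$ be one of them. A member of $\mathcal{G}$ containing the generic point of $Y$ is an irreducible subset of the same level set. So it has the same closure as $Y$. \qed

\vspace{3mm}

We turn to the lower bound, for which we use the lexicographic order with $x_1<\cdots<x_n$. Green's partial elimination ideals \cite{green} relate this order to the multiple points of projections. They were applied to curves in \cite{cs} and to surfaces in \cite{aks}. We will take double points repeatedly, keeping track of only some of the components.

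For an ideal $\ida\subset k[x_1,\ldots,x_j]$ of height at least two put
\[K_1(\ida)=\{a\in k[x_1,\ldots,x_{j-1}];\ ax_j+b\in\ida\text{ for some }b\in k[x_1,\ldots,x_{j-1}]\}.\]
This ideal is nonzero, because it contains $\ida\cap k[x_1,\ldots,x_{j-1}]$. Dividing it by the greatest common divisor of its elements gives an ideal $\ida^\flat$, again of height at least two. (We allow the unit ideal.) The leading terms of $K_1(\ida)$ are the terms $\tau$ in $x_1,\ldots,x_{j-1}$ with $\tau x_j\in\lt(\ida)$. An ideal and its ideal of leading terms have the same height, so dividing these terms by their greatest common divisor gives $\lt(\ida^\flat)$. Thus \emph{$\lt(\ida)$ determines $\lt(\ida^\flat)$}. Moreover, $\ida\mapsto\ida^\flat$ commutes with automorphisms of $k[x_1,\ldots,x_{j-1}]$.

\begin{defi}
A \emph{flat} is an affine subspace of codimension two. A \emph{simple flat} of $\ida$ is a flat which is a generically reduced irreducible component of the scheme $\V(\ida)$.
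\end{defi}

\begin{lemma}\label{lemdouble}
Let $j\geq3$, let $\ida\subset k[x_1,\ldots,x_j]$ have height at least two, and let $W_1,W_2$ be simple flats of $\ida$ which lie in no common hyperplane. Choose general linear coordinates, and let $\varpi$ be the projection forgetting $x_j$. Then $\varpi(W_1)\cap\varpi(W_2)$ is a simple flat of $\ida^\flat$. It is not contained in the image of any other simple flat of $\ida$.
\end{lemma}
\noindent Proof: The lines joining general points $w_1\in W_1$ and $w_2\in W_2$ form an irreducible family of dimension $2j-4$. The differences $w_1-w_2$ form an affine subspace which spans $k^j$, so the directions of these lines are dense in $\PP^{j-1}$. Those lines which pass through a given point $w\notin W_1\cup W_2$ lie in the two distinct hyperplanes spanned by $w$ and $W_i$. They therefore form a family of dimension at most $j-3$. Since $\dim\V(\ida)\leq j-2$, a general joining line meets $\V(\ida)$ only in $w_1$ and $w_2$.

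So for general coordinates there is a point $y\in\Aff^{j-1}$ over which $\V(\ida)$ has exactly two points $w_1,w_2$, and near $w_i$ the scheme $\V(\ida)$ equals $W_i$. The images $\varpi(W_i)$ are distinct hyperplanes, say $h_i=0$. In general coordinates, $E=k[x_1,\ldots,x_j]/\ida$ is finite over $R=k[x_1,\ldots,x_{j-1}]$. By definition $K_1(\ida)$ is the annihilator of the class of $x_j$ in $E/(R\cdot1)$. Completing at $y$ we have
\[\widehat E=\widehat R/\langle h_1\rangle\times\widehat R/\langle h_2\rangle,\qquad\widehat E/(\widehat R\cdot1)\cong\widehat R/\langle h_1,h_2\rangle,\]
where the isomorphism takes the difference of the two components. It sends $x_j$ to a unit, because $w_1\neq w_2$. Hence $K_1(\ida)$ equals $\langle h_1,h_2\rangle$ near $y$, and so does $\ida^\flat$. The last assertion holds because $y$ lies in the image of no other component. \qed

\vspace{3mm}

To iterate the lemma we define \emph{good} tuples of $2^{j-2}$ flats in $\Aff^j$. For $j=2$, every point is good. For $j\geq3$, the tuple $(W_1,W_2,\ldots)$ is good if no pair $W_{2i-1},W_{2i}$ lies in a hyperplane and, for some linear projection $\varpi$ onto $\Aff^{j-1}$, the sets $\varpi(W_{2i-1})\cap\varpi(W_{2i})$ are transversal intersections of hyperplanes and form a good tuple. By induction the condition is open in the tuple and the projection together. So goodness is an open condition, and for a good tuple a general projection will do. Good tuples exist: write each flat of a good tuple in $\Aff^{j-1}$ as an intersection $H\cap H'$ of hyperplanes, and replace it by the pair $H\times\{0\}$, $H'\times\{1\}$.

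\begin{theo}\label{main2}
Let $m,e\geq1$, $0\leq r\leq n-2$ and $c=n-r$. There is an ideal $I\subset A[x]$, generated by $c$ polynomials of total degree at most $(2m+2)2^re$, with the following properties. All fibres are reduced of dimension $r$, and for the lexicographic order at least
\[\Big\lfloor\frac{e^{c2^r}}{2m}\Big\rfloor^{2m}\]
closed points of $\Aff^m$ are isolated in their level sets of $p\mapsto\lt(I_p)$. Each of these points is by itself a member of every irreducible Gr\"{o}bner cover. In characteristic zero, the generators and the points can be chosen over $\QQ$.
\end{theo}
\noindent Proof: Let $I_0\subset k[x]$ be generated by $c$ polynomials, each a product of $2^re$ general polynomials of degree one. This complete intersection is generically reduced, hence reduced. So $\ida_{r+2}=I_0\cap k[x_1,\ldots,x_{r+2}]$ is the radical ideal of a union of distinct flats, one for each choice of a factor from each generator.

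Colour the factors of each generator with $2^r$ colours, using each colour $e$ times. Choosing all $c$ factors of the same colour gives $e^c$ simple flats of that colour. By generality, every tuple consisting of one flat of each colour, in the order of the colours, is good.

For $j=r+2,\ldots,3$ we make a general linear change of $x_1,\ldots,x_j$ and put $\ida_{j-1}=\ida_j^\flat$. The change is also applied to $I_0$ and to the ideals already constructed, which preserves the relations between them. We apply lemma \ref{lemdouble} to all pairs of flats of colours $2i-1$ and $2i$, and give the resulting flats the colour $i$. Different pairs give different flats by the last assertion of the lemma. So each step halves the number of colours, squares the number of flats of each colour, and preserves goodness. In the end $\V(\ida_2)$ is a finite subscheme of the plane with $e^{c2^r}$ coloured points, all reduced. After a last linear change, all points of $\V(\ida_2)$ have different $x_2$-coordinates.

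Choose general $q_0,\ldots,q_m\in k[x_2]$ of degree $2m+1$ and put $q_u=q_0+\sum u_iq_i$. Let $I$ arise from $I_0$ by the substitution $x_1\mapsto x_1-q_u$. The assertions about degrees and fibres are clear. For $p\in k^m$ the substitution commutes with elimination and with $\flat$. So $\lt(I_p)$ determines the leading terms of the transform of $\ida_2$. The least power of $x_1$ among them has as its exponent the degree $\nu(p)$ of the minimal polynomial of
\[y_p=x_1+q_p\in k[x_1,x_2]/\ida_2.\]

Let $\mu$ be a set of $m$ disjoint pairs of coloured points. Asking that $y_p$ take the same value on the two points of each pair gives $m$ linear equations for $p$. The pairs of $\mu$, together with any further pair of points of $\V(\ida_2)$, form a forest with at most $2m+2$ vertices. By interpolation, the corresponding differences of values are independent linear forms on the polynomials in $x_2$ of degree at most $2m+1$. As the $q_i$ are general, the $m$ equations have a unique solution $p_\mu$, and $y_{p_\mu}$ separates every further pair. In particular $p_\mu$ determines $\mu$.

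For $p$ in a neighbourhood of $p_\mu$ the further pairs remain separated. There $\nu(p)$ is the sum of two numbers. The first is the number of values of $y_p$ on the $2m$ points of $\mu$. It is $m$ at $p_\mu$ and larger elsewhere. The second is the sum of the degrees of the minimal polynomials of $y_p$ in the local rings of the other points. These degrees are ranks of matrices, so near $p_\mu$ they are at least as large as at $p_\mu$. Hence $\nu(p)>\nu(p_\mu)$ for all $p\neq p_\mu$ near $p_\mu$, and $p_\mu$ is isolated in its level set. An irreducible parametric set containing $p_\mu$ must therefore equal $\{p_\mu\}$.

To count the $\mu$, take $2m$ disjoint groups of $\lfloor e^{c2^r}/(2m)\rfloor$ coloured points, pair off the groups and choose one point from each. Finally, in characteristic zero all general choices can be made over $\QQ$. Then the coloured flats and the $p_\mu$ are rational. \qed

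\vspace{3mm}

Taking $e=\lfloor d/((2m+2)2^r)\rfloor$, and $r=n-2$ for the unrestricted case, we obtain the result announced in the introduction.

\begin{cor}
Fix $m\geq1$ and $n\geq2$. The number of members of a smallest irreducible Gr\"{o}bner cover, maximized over all term orders and all ideals generated in total degree at most $d$, is $\Theta(d^{\,m2^n})$. If only ideals with fibres of dimension at most $r$ are allowed, where $0\leq r\leq n-2$, it is $\Theta(d^{\,m(n-r)2^{r+1}})$.
\end{cor}

\subsection{Arbitrary term orders}
One might hope to avoid doubly exponential growth by changing the term order, or by allowing reducible members. Neither helps, even for one parameter.

\begin{theo}\label{theobranch}
For all $m,\nu\geq1$ there is an ideal with $m$ parameters and $O(\nu)$ variables, generated in total degree $m+O(1)$, such that for every term order the function $p\mapsto\lt(I_p)$ takes at least $2^{m2^\nu}$ values. Here the implied constants are absolute.
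\end{theo}
\noindent Proof: Put $E=2^{2^\nu}$. Mayr and Meyer (\cite{mm}, section 6) construct relations between terms of bounded degree in $O(\nu)$ variables, among them $\mathsf{S},\mathsf{F},\mathsf{C},\mathsf{B}$, with the following property. The terms which are congruent to $\theta=\mathsf{SC}$ and divisible by $\mathsf{S}$ or $\mathsf{F}$ are exactly $\theta$ and $\omega\mathsf{B}^E$, where $\omega=\mathsf{FC}$. It follows that, for $j<E$, the term $\omega\mathsf{B}^j$ is the only term in its class divisible by $\mathsf{S}$ or $\mathsf{F}$. It also follows that no relation applies to a divisor of $\mathsf{B}^E$.

Take four disjoint copies of these relations, indexed by $h=1,\ldots,4$, and further variables $a,b,a',b',y,z$. Let $v_l=y^{l-1}z^{m-l}$ for $1\leq l\leq m$, and let $q\in k^*$ have order greater than $E$. Let $I$ be generated by the binomials of the four copies and by
\[\begin{array}{llll}
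\omega_1-\omega_2,&\omega_1(\mathsf{B}_1a-q\mathsf{B}_2a'),&\omega_1(\mathsf{B}_1b-\mathsf{B}_2b'),&\theta_2-\theta_3,\\[1mm]
\omega_3-\omega_4,&\omega_3(\mathsf{B}_3a'-\mathsf{B}_4a),&\omega_3(\mathsf{B}_3b'-\mathsf{B}_4b),&v_l(\theta_4-u_l\theta_1).
\end{array}\]
Fix $l$ and $0\leq i\leq E$. Let $\Gamma$ be the class of $\tau=v_l\theta_1a^ib^{E-i}$ under all these relations, with coefficients ignored. Every term of $\Gamma$ arises, by relations of a single copy $h$, from a term
\[v_l\,\omega_h\,a^{i-j}a'^{\,j}b^{E-i-j'}b'^{\,j'}\cdot
\begin{cases}\mathsf{B}_1^{E-j-j'}\mathsf{B}_2^{j+j'}&(h=1,2),\\ \mathsf{B}_3^{j+j'}\mathsf{B}_4^{E-j-j'}&(h=3,4).\end{cases}\]
Indeed, the set so described is closed under all relations. By the first paragraph, an additional relation can apply only to a displayed term or to a term containing $\theta_h$. Moreover $\theta_1,\theta_4$ occur only for $j=j'=0$, and $\theta_2,\theta_3$ only for $j=i$, $j'=E-i$.

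Let $p\in(k^*)^m$. Passing once through $\theta_1,\theta_2,\theta_3,\theta_4$ gives $\tau\equiv q^ip_l\tau$ modulo $I_p$. So if $q^ip_l\neq1$, all terms of $\Gamma$ lie in $I_p$. If $q^ip_l=1$, define a linear form on $k[x]$ as follows. On $\Gamma$ it has value $q^{-j}$ for $h=1,2$ and value $q^{-i}$ for $h=3,4$. On all other terms it is $0$. It vanishes on every multiple of every generator, hence on $I_p$. Consequently the least term of $\Gamma$ is not in $\lt(I_p)$.

Thus $\lt(I_p)$ determines, for all $l$ and $i$, whether $q^ip_l=1$. So the $(E+1)^m$ points $(q^{-i_1},\ldots,q^{-i_m})$ with $0\leq i_l\leq E$ have different leading terms. \qed

\subsection{The arithmetic case}
In modular computations the base is $\Spec(\ZZ)$, and the logarithm of the size of the coefficients takes the place of $\delta$. Theorem \ref{theodisc}, applied to the family of all systems, covers this case as well.

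\begin{theo}\label{theoarith}
Fix $n,s\geq1$, $d\geq2$ and a term order, and let $D=D(n,n-1,d)=4\gamma^nd^{\,2^n-1}$. There is a constant $C$, depending on these data, with the following property. If $f_1,\ldots,f_s\in\ZZ[x]$ have degree at most $d$ and coefficients of absolute value at most $H\geq1$, then the product of the prime numbers which are unlucky for $\langle f_1,\ldots,f_s\rangle$ is at most $CH^D$.

For $n\geq2$, $s=2$, the lexicographic order and large $d$, every exponent for which such a bound holds is at least $c_nd^{\,2^n-1}$, where $c_n>0$ depends only on $n$.
\end{theo}
\noindent Proof: Let $k=\overline{\QQ}$, and let the parameters be the coefficients of the $f_i$, so that $\delta=1$. For $a\in\ZZ^m$ let $J_a\subset\ZZ[x]$ be the corresponding ideal. By noetherian induction it suffices to prove the bound for the integer points in some dense open subset of each irreducible closed $Z\subset\Aff^m$, with a constant depending on $Z$.

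Take $\Delta$ from theorem \ref{theodisc}, and a dense principal open subset of $Z$ which is normal and on which $\Delta$ has no zero. At its integer points $a$ we have $\lt(J_a)=\lt(IK[x])$. For each minimal $\tau\in\lt(IK[x])$ there is an identity
\begin{equation}\label{eqarith}
\Delta^\nu\tau+\text{smaller terms}=\sum p_if_i\quad\text{in }\wt B[x].
\end{equation}
The finitely many coefficients occurring here are integral over $B$. The section $\Delta$ is integral over the homogeneous coordinate ring of $\overline Z$, so it satisfies an equation
\begin{equation}\label{eqint}
\Delta^e+q_1\Delta^{e-1}+\cdots+q_e=0,\qquad q_i\in k[u],\quad\deg q_i\leq iD.
\end{equation}
Choose a number field $K_0$ over which all these functions and their integral equations are defined, and let $\mathfrak{o}$ be its ring of integers. Choose $N\geq1$ divisible by the ramified primes and such that the equations have coefficients in $\mathfrak{o}[1/N][u]$ and $Nq_i\in\mathfrak{o}[u]$. Then all values at $a$ lie in $\mathfrak{o}[1/N]$, and $N\Delta(a)$ is a nonzero element of $\mathfrak{o}$. By (\ref{eqint}) all its conjugates have absolute value at most $C_ZH^D$.

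Let $\ell\nmid N$ be unlucky, say $\lc(J_a,\tau)\subset\ell\ZZ$ with $\tau$ minimal. Evaluate (\ref{eqarith}) at $a$ and expand in a $\ZZ$-basis of $\mathfrak{o}$. Each coordinate is an element of $J_a\ZZ[1/N][x]$ with no term greater than $\tau$. Hence $\ell$ divides $\Delta(a)^\nu$ in $\mathfrak{o}[1/N]$. As $\ell$ is unramified, it divides $N\Delta(a)$ in $\mathfrak{o}$. Taking norms shows that the product of all such $\ell$ is at most $C_ZH^D$. The primes dividing $N$ contribute at most a factor $N$.

For the lower bound take the ideal of theorem \ref{main2} with $m=1$ and $r=n-2$, and clear denominators. There are $R\geq c_nd^{\,2^n}$ rational numbers $p_1,\ldots,p_R$ at which the leading terms differ from the generic ones. For a large integer $a$ the specialized ideal $J_a\subset\ZZ[x]$ has the generic leading terms, and its generators have coefficients bounded by a constant times $a^d$.

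Outside a fixed finite set of primes, reduction modulo $\ell$ of the generators of $I_{p_i}$ preserves the leading terms of this ideal, for every $i$. If such a prime divides the numerator of $a-p_i$, then $J_a$ has the same reduction, so $\ell$ is unlucky for $J_a$. By the elementary sieve for squarefree values of linear polynomials, the product of these $R$ numerators is squarefree up to a bounded factor for infinitely many $a$. For those $a$, the product of the unlucky primes is at least a positive constant times $a^R$. Hence every admissible exponent is at least $R/d$. \qed

\subsection*{Conclusion and open questions}
We have found the worst case number of irreducible pieces of a Gr\"{o}bner cover, up to a factor independent of the degree, and the corresponding exponent for unlucky prime numbers. Several questions remain.

For an inhomogeneous ideal the canonical irreducible Gr\"{o}bner cover need not be a smallest one \cite{wibmer}. Our lower bound applies to it, but we have proved the upper bound for it only in the homogeneous case. We also do not know the exact exponent for the degree reverse lexicographic order, or for the number of different sets $\lt(I_p)$. Theorems \ref{main1} and \ref{theobranch} show only that in both cases the growth is doubly exponential in $n$.

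The proof does not bound the power of $\Delta$ needed to clear the denominators of the reduced Gr\"{o}bner basis, and the constant $C$ of theorem \ref{theoarith} is not explicit. An effective very ample power of $L$ would be a first step towards both.

\end{document}
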